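\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ka}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Cj}{\mathcal C_j}
\newcommand{\El}{\mathcal L}
\newcommand{\Int}{\mathcal I}
\newcommand{\Rplus}{\mathbb R_+}
\newcommand{\jed}{\mathbf 1}
\newcommand{\free}{_{\mathrm{free}}}
\newcommand{\wt}{\widetilde}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}

\begin{document}
\title[It\^o's formula in $q$-deformed stochastic calculus]
{A short proof of It\^o's formula in $q$-deformed quantum stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the It\^o product formula of \'Sniady's
$q$-deformed calculus. The integrals with respect to creation,
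annihilation, gauge and time are written as one Lebesgue integral which
involves a gradient commuting with adapted operators. All sixteen cases
then follow from one computation, without normal ordering and without
approximation by simple biprocesses. We also correct the gauge--gauge term
of the formula and the norm estimate for gauge integrals.
\end{abstract}
\maketitle

\section{Introduction}
Our purpose is to prove the It\^o formula of \cite[Theorem 5.1]{Sn} by an
argument which does not distinguish between the integrators. Numbers of
statements in \cite{Sn} refer to its arXiv version.

\subsection{Earlier proofs of quantum It\^o formulas}
The bosonic formula is due to Hudson and Parthasarathy \cite{HuP}. Belavkin
\cite{Bel} and Lindsay \cite{Lin} expressed its integrals through the
Malliavin gradient and the adjoint of the gradient. Belton \cite{Blt}
carried this out for matrices whose entries act between spaces with fixed
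numbers of particles. We borrow both devices.

For $-1<q<1$, \'Sniady \cite{Sn} integrates the biprocesses of Biane and
Speicher \cite{BiS} against four processes with bounded values. His proof
of It\^o's formula starts from simple biprocesses. It needs density
theorems, a continuity theorem for iterated integrals proved case by case,
and a second case analysis, using normal ordering, for the products of
increments.

Later work treats the $q$-Brownian motion \cite{DM,DS}, processes with a
different gauge operator \cite{Ans}, and processes in tracial algebras
\cite{JKN}. We know of no other proof for the four integrators of
\cite{Sn}.

\subsection{Overview of this paper}
The bosonic gradient removes a particle found at time $t$. For $q\neq1$
such a removal does not commute with the past. We therefore leave the
particle in its place and replace it by an auxiliary vector, the
\emph{mark}. The resulting operator, studied in Section~\ref{sec:fock}, is a
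time-localized form of the gradient of Lust-Piquard \cite{LP}. Without the
localization it also appears in the gauge estimates of \cite{Sn}.

In Section~\ref{sec:int} we write all stochastic integrals by one formula
and check that it gives the integrals of \cite{Sn}.
Section~\ref{sec:iter} shows that an integral can serve as an integrand.
It\^o's formula is proved in Section~\ref{sec:ito}. The computation rests on
Lemmas~\ref{lem:qv}, \ref{lem:ext} and \ref{lem:process}. The seminorms of
\cite{Sn} are needed only to compare the two settings and to bound the
terms.

Two points of \cite{Sn} have to be corrected; counterexamples are given in
Section~\ref{sec:final}. First, a factor $\gamma_\mu$ is misplaced in the
gauge--gauge term. Second, a finite gauge seminorm does not make the gauge
integral a bounded operator. We prove the formula under the hypotheses of
\cite{Sn}, even weaker ones, as an identity on finite-particle vectors. We
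also show that all its terms are bounded once the gauge seminorm is
repaired. No result of \cite{Sn} is used.

\section{Deformed Fock space and its gradient}
\label{sec:fock}
\subsection{Fock space}
Fix $q\in(-1,1)$. For a Hilbert space $\Ka$ let
$\langle\cdot,\cdot\rangle\free$ be the usual scalar product of
$\Ka^{\otimes n}$, linear in the second variable. Let
$P^{(n)}=\sum_\sigma q^{\mathrm{inv}(\sigma)}\sigma$, where $\sigma$ runs
over the permutations of the $n$ factors and $\mathrm{inv}$ counts
inversions.

\begin{theo}[\cite{BoS,Boz}]\label{theo:boz}
There is a constant $C=C(q)>0$ such that for all $n\geq0$
$$C^{-1}\,\jed\otimes P^{(n)}\leq P^{(n+1)}\leq C\,\jed\otimes P^{(n)}.$$
\end{theo}

In particular, for each fixed $n$ the scalar product
$\langle\cdot,P^{(n)}\cdot\rangle\free$ is equivalent to the free one. The
Fock space $\Gamma(\Ka)$ is the direct sum of the spaces $\Ka^{\otimes n}$
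with these scalar products. We call $n$ the \emph{degree}. We write $\Pi_n$
for the projection on degree $n$, $\Pi_{\leq M}=\sum_{n\leq M}\Pi_n$ and
$N=\sum_n n\Pi_n$.

\subsection{Operators and matrices}
The creation operator $a^*(\phi)\Psi=\phi\otimes\Psi$ is bounded. Its
adjoint $a(\phi)$ sends $\psi_1\otimes\dots\otimes\psi_n$ to the sum over
$k$ of the tensors with $\psi_k$ deleted, with coefficients
$q^{k-1}\langle\phi,\psi_k\rangle$; see \cite{BoS}. For a unitary $V$, a
bounded $Z$ and $|\mu|<1$ we put, in degree $n$,
$$\Gamma(V)=V^{\otimes n},\qquad
\lambda(Z)=\sum_{k=1}^n\jed^{\otimes(k-1)}\otimes Z\otimes\jed^{\otimes(n-k)},
\qquad \gamma_\mu=\mu^n,$$
and $\lambda_\mu(Z)=\gamma_\mu\lambda(Z)$. These operators commute with
permutations. Hence $\Gamma(V)$ is unitary, $\lambda(Z)^*=\lambda(Z^*)$, and
$\lambda_\mu(Z)$ is bounded.

A \emph{matrix} $Y$ is a family of bounded operators $Y_{mn}$ from degree
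$n$ to degree $m$, called its \emph{blocks}. It defines a form
$\langle\Phi,Y\Psi\rangle$ on finite-particle vectors. A bounded operator is
determined by its matrix $Y_{mn}=\Pi_mY\Pi_n$. We call $Y$ \emph{banded}, of
width $j$, if $Y_{mn}=0$ for $|m-n|>j$. The product
$(YY')_{ln}=\sum_mY_{lm}Y'_{mn}$ is defined if both factors are bounded or
one of them is banded.

\subsection{The gradient}
From now on $\Ha=L^2(\Rplus)$, $\Ha_t=L^2(0,t)$ and $\Gamma=\Gamma(\Ha)$. The
symbol $\chi_I$ denotes both the indicator of $I$ and multiplication by it.

Let $\wt\Ha=\Ha\oplus\mathbb Ce$, where the unit vector $e$ is the mark. Let
$\Gamma_0=\Gamma$ and $\Gamma_1$ be the subspaces of $\Gamma(\wt\Ha)$ spanned
by the tensors with no mark and with exactly one mark. They are eigenspaces
of $\lambda(|e\rangle\langle e|)$, so they are orthogonal. Let $E_0,E_1$ be
the projections on them.

Put $\El_n=L^2(\Rplus;\Pi_n\Gamma_1)$. Writing the time variable in the place
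of the mark, we identify $u\in\El_n$ with an $n$-tuple $(u_1,\dots,u_n)$ of
functions in $L^2(\Rplus^n)$. Here $u_k$ comes from the part of $u$ with the
mark in place $k$. The norm of $\El_n$ is equivalent to
$(\sum_k\|u_k\|\free^2)^{1/2}$, and $(\chi_Iu)_k=\chi_I(t_k)u_k$.

The \emph{gradient} $\nabla:\Ha^{\otimes n}\to\El_n$ is the bounded operator
$\nabla\Psi=(\Psi,\dots,\Psi)$. In other words,
$$\nabla_t(\psi_1\otimes\dots\otimes\psi_n)=\sum_{k=1}^n\psi_k(t)\,
\psi_1\otimes\dots\otimes\psi_{k-1}\otimes e\otimes\psi_{k+1}\otimes\dots
\otimes\psi_n,$$
so that
\begin{equation}\label{eq:smear}
\int\overline{\phi(t)}\,\nabla_t\Psi\,dt=\lambda(|e\rangle\langle\phi|)\Psi
\qquad(\phi\in\Ha).
\end{equation}
For a finite-particle vector $\Psi$ we set
$D_t\Psi=\Psi+\nabla_t\Psi\in\Gamma_0\oplus\Gamma_1$.

Taking adjoints in \eqref{eq:smear}, we see that $\nabla^*$ sends the
function $t\mapsto\phi(t)\xi$ to $\lambda(|\phi\rangle\langle e|)\xi$, that
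is, it puts $\phi$ in the place of the mark. Therefore
\begin{equation}\label{eq:div}
\nabla^*u=u_1+\dots+u_n,\qquad \nabla^*\chi_I\nabla=\lambda(\chi_I).
\end{equation}

The next lemma is an elementary counterpart of the formula for the quadratic
variation of a Skorohod integral \cite{NP}.

\begin{lem}\label{lem:qv}
Let $u,u'\in\El_n$ and $b<\infty$. As the mesh of a finite partition $(I_i)$
of $(0,b)$ into intervals tends to $0$,
$$\sum_i\langle\nabla^*\chi_{I_i}u,\nabla^*\chi_{I_i}u'\rangle
\longrightarrow\int_0^b\langle u(t),u'(t)\rangle\,dt.$$
\end{lem}
\begin{proof}
By \eqref{eq:div}, the $k$-th component of
$\sum_i\chi_{I_i}\nabla\nabla^*\chi_{I_i}u'$ is
$$\chi_{(0,b)}(t_k)\,u'_k+\sum_{l\neq k}
\Bigl(\sum_i\chi_{I_i}(t_k)\chi_{I_i}(t_l)\Bigr)u'_l.$$
The bracket is at most $1$ and vanishes when $|t_k-t_l|$ exceeds the mesh.
By dominated convergence,
$\sum_i\chi_{I_i}\nabla\nabla^*\chi_{I_i}u'\to\chi_{(0,b)}u'$ in $\El_n$.
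Take the scalar product with $u$.
\end{proof}

\subsection{Adapted operators and their extensions}
Let $\U_t$ be the group of unitaries of $\Ha$ which fix $\Ha_t$ pointwise. A
matrix on $\Gamma$ is \emph{$t$-adapted} if its blocks commute with
$\Gamma(U)$ for all $U\in\U_t$. The bounded $t$-adapted matrices form a von
Neumann algebra $\M_t$. It contains the algebra $\A_t$ of \cite{Sn}, which is
the norm closed algebra generated by $a(\phi)$, $a^*(\phi)$, $\gamma_\mu$ and
$\lambda_\mu(Z\oplus0)$, with $\phi\in\Ha_t$ and $Z$ acting on $\Ha_t$.

For a $t$-adapted $Y$, choose a unitary $V:\Ha\to\wt\Ha$ fixing $\Ha_t$
pointwise and put, as in \cite{Sn},
$$\wt Y=\Gamma(V)\,Y\,\Gamma(V)^*.$$
Two choices of $V$ differ by an element of $\U_t$. Hence $\wt Y$ does not
depend on $V$, and it does not change if $t$ is increased. The map
$Y\mapsto\wt Y$ preserves products, adjoints and norms, and sends each
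generator of $\A_t$ to the operator with the same name on $\Gamma(\wt\Ha)$.

\begin{lem}\label{lem:ext}
Let $Y=\Pi_mY\Pi_n$ be $t$-adapted.
\begin{itemize}
\item[(a)] $\wt Y$ commutes with $\Gamma(W)$ if the unitary $W$ fixes
$\Ha_t$ pointwise, and with $\lambda(Z)$ if $Z$ and $Z^*$ vanish on $\Ha_t$.
\item[(b)] $\wt Y$ commutes with $E_0$ and $E_1$, and equals $Y$ on $\Gamma$.
\item[(c)] For every finite-particle $\Psi$ we have $D_sY\Psi=\wt YD_s\Psi$
for almost all $s>t$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The unitary $WV$ is another choice of $V$, which gives the first claim.
For selfadjoint $Z$, differentiate $\Gamma(\exp ixZ)=\exp ix\lambda(Z)$ at
$x=0$. The general case follows by linearity.

(b) For the first claim take $Z=|e\rangle\langle e|$. Choosing $V$ which
fixes $\Ha_b$, $b>t$, we get
$\langle\Phi,\wt Y\Psi\rangle=\langle\Phi,Y\Psi\rangle$ for
$\Phi,\Psi\in\Gamma(\Ha_b)$. The union of these spaces is dense in $\Gamma$.

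(c) Take $Z=|e\rangle\langle\phi|$. By \eqref{eq:smear},
$\int\overline{\phi(s)}\,(\nabla_sY\Psi-\wt Y\nabla_s\Psi)\,ds=0$ for all
$\phi\in L^2(t,\infty)$.
\end{proof}

\section{Stochastic integrals}
\label{sec:int}
\subsection{Integral of a kernel}
\begin{defin}
A \emph{kernel} is a function $t\mapsto K(t)$, whose values are matrices on
$\Gamma_0\oplus\Gamma_1$ with weakly measurable blocks, such that:
\begin{itemize}
\item[(K1)] for almost all $t$, $K(t)$ commutes with $\Gamma(U\oplus1)$ for
all $U\in\U_t$;
\item[(K2)] for all $m,n$, the function
$t\mapsto\|E_\alpha K_{mn}(t)E_\beta\|$ is in $L^1$, $L^2$ or $L^\infty$
according as $\alpha+\beta$ is $0$, $1$ or $2$.
\end{itemize}
Its integral over an interval $I$ is the matrix $X(I)=\Int(\chi_IK)$ given by
\begin{equation}\label{eq:def}
\langle\Phi,X(I)\Psi\rangle=\int_I\langle D_t\Phi,K(t)D_t\Psi\rangle\,dt.
\end{equation}
We write $X(t)=X((0,t))$ for $0\leq t\leq\infty$. The kernel is
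\emph{banded} if almost all $K(t)$ are banded of a common width. It is
\emph{bounded} if (K2) holds with $K$ in place of $K_{mn}$ and
$\sup_t\|X(t)\|<\infty$.
\end{defin}

Clearly $\Int(K)^*=\Int(K^*)$. If $K$ has a single block, \eqref{eq:def}
says that
\begin{equation}\label{eq:strong}
X(I)\Psi=\int_Iv(t)\,dt+\nabla^*(\chi_Iu),\qquad
v(t)=E_0K(t)D_t\Psi,\quad u(t)=E_1K(t)D_t\Psi.
\end{equation}
By (K2), $\|v\|_{L^1}+\|u\|_{L^2}\leq\mathrm{const}\,\|\Psi\|$. So the
integral exists, and each block of $X(t)$ is uniformly bounded and strongly
continuous on $[0,\infty]$.

\subsection{Integral of a biprocess}
The increments of the four basic processes of \cite{Sn} are
$$T(I)=|I|\jed,\quad A^*(I)=a^*(\chi_I),\quad A(I)=a(\chi_I),\quad
\Lambda_\mu(I)=\lambda_\mu(\chi_I).$$
To each of them we attach a bounded operator on $\Gamma_0\oplus\Gamma_1$:
$$\dot T=E_0,\qquad \dot A^*=a^*(e)E_0,\qquad \dot A=a(e)E_1,\qquad
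\dot\Lambda_\mu=\gamma_\mu E_1.$$

For operators $F,G,Y$ put $(F\otimes G)\sharp Y=FYG$,
$Y(F\otimes G)=YF\otimes G$, $(F\otimes G)Y=F\otimes GY$ and
$(F\otimes G)^*=G^*\otimes F^*$. For adapted $F,G$ put also
$(F\otimes G)\sharp\dot S=\wt F\dot S\wt G$. An \emph{adapted biprocess} is a
function $R$ with $R(t)\in\M_t\otimes\M_t$ for almost all $t$; in \cite{Sn}
the values lie in $\A_t\otimes\A_t$. We use measurability of $R$ only through
the weak measurability of $R\sharp\dot S$. This function satisfies (K1) by
Lemma~\ref{lem:ext}(a). When it satisfies (K2) as well, we set
\begin{equation}\label{eq:biint}
\int R\sharp dS=\Int(R\sharp\dot S).
\end{equation}

\begin{prop}\label{prop:simple}
If $I$ is a bounded interval and $R=\chi_IB$ is adapted, with $B$ constant,
then $\int R\sharp dS=B\sharp S(I)$.
\end{prop}
\begin{proof}
For $B=\jed\otimes\jed$ the claim is trivial if $S=T$. It follows from the
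two formulas \eqref{eq:div} if $S=A^*$ or $S=\Lambda_\mu$, and by taking
adjoints if $S=A$.

In general, by linearity and continuity in the left endpoint, we may assume
that $B=F\otimes G$ with $F,G\in\M_s$ and $I\subset(s,\infty)$. Apply the
first case to the vectors $\Pi_{\leq M}F^*\Phi$ and $\Pi_{\leq M}G\Psi$. By
Lemma~\ref{lem:ext}(c),
$$\int_I\langle D_t\Phi,\wt F\Pi_{\leq M}\dot S\,\Pi_{\leq M}\wt GD_t\Psi
\rangle\,dt=\langle\Phi,F\Pi_{\leq M}S(I)\Pi_{\leq M}G\Psi\rangle.$$
Let $M\to\infty$ and use dominated convergence.
\end{proof}

\subsection{Seminorms of biprocesses}
For $\Ka=\Ha$ or $\wt\Ha$, let $\iota_k:\Ka\otimes\Gamma(\Ka)\to\Gamma(\Ka)$
insert the first vector after the first $k$ factors of the second. It is
zero if there are fewer than $k$ factors. Let $n\geq k$. Iterating
Theorem~\ref{theo:boz}, we find that both $P^{(n+1)}$ and
$\jed\otimes P^{(n)}$ are comparable with
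$\jed^{\otimes(k+1)}\otimes P^{(n-k)}$, with constants depending only on $k$
and $q$. The last operator commutes with the permutation which defines
$\iota_k$. So $\iota_k$ is bounded and has a bounded inverse on the degrees
greater than $k$. Fix constants $c_k\geq\|\iota_k\|^2$, for instance the
constants $c_{k,q}$ of \cite{Sn}.

For $B\in\M_t\otimes\M_t$, let $Q_k[B]\Psi$ be obtained from the part of
$(B\sharp\dot A^*)\Psi$ with the mark in place $k+1$ by deleting the mark.
Then, with a finite sum in each degree,
\begin{equation}\label{eq:Q}
(B\sharp\dot A^*)\Psi=\sum_k\iota_k(e\otimes Q_k[B]\Psi),\qquad
\|Q_k[B]\|\leq\|\iota_k^{-1}\|\,\|B\sharp\dot A^*\|.
\end{equation}
The seminorms of \cite{Sn} are
\begin{gather*}
\|R\|_T=\int\|R(t)\sharp\jed\|\,dt,\qquad
\|R\|_{A^*}=\sum_k\Bigl(c_k\int\|Q_k[R(t)]\|^2dt\Bigr)^{1/2},\\
\|R\|_A=\|R^*\|_{A^*},\qquad
\|R\|_{\Lambda_\mu}=\sup_t\|R(t)\|_{\lambda_\mu},
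\end{gather*}
where $\|R(t)\|_{\lambda_\mu}=\sup_{m,n}\sqrt{mn}\,
\|\Pi_m[R(t)\sharp\lambda_\mu(\chi_{(t,\infty)})]\Pi_n\|$. The repaired gauge
seminorm is
$$\|R\|'_{\Lambda_\mu}=\operatorname*{ess\,sup}_t
\|N^{1/2}[R(t)\sharp\dot\Lambda_\mu]N^{1/2}\|.$$
The creation estimate below is that of \cite[Theorem 3.5]{Sn}.

\begin{prop}\label{prop:norms}
Let $R$ be an adapted biprocess and $K=R\sharp\dot S$.
\begin{itemize}
\item[(a)] If $S\in\{T,A^*,A\}$ and $\|R\|_S<\infty$, then $K$ is a bounded
kernel and $\|X(I)\|\leq\|R\|_S$.
\item[(b)] If $S=\Lambda_\mu$, then
$\sqrt{mn}\,\|K_{mn}(t)\|\leq\|R(t)\|_{\lambda_\mu}$, so $K$ is a kernel when
$\|R\|_{\Lambda_\mu}<\infty$. When $\|R\|'_{\Lambda_\mu}<\infty$, it is a
bounded kernel and $\|X(I)\|\leq\|R\|'_{\Lambda_\mu}$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The case $S=T$ is clear, and $S=A$ is adjoint to $S=A^*$. For $S=A^*$,
\eqref{eq:Q} and Minkowski's inequality bound the $L^2$ norm of $\|K(t)\|$ by
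$\|R\|_{A^*}$. Identifying $\Ha\otimes\Gamma$ with $L^2(\Rplus;\Gamma)$, we
get from \eqref{eq:strong} and \eqref{eq:Q} that
$X(I)\Psi=\sum_k\iota_k(\chi_IQ_k[R(\cdot)]\Psi)$. The estimate follows.

(b) Put $H=R(t)\sharp\gamma_\mu$ and $L=\lambda(\chi_{(t,\infty)})$. By
Lemma~\ref{lem:ext}, $K(t)=\wt HE_1$ and
$R(t)\sharp\lambda_\mu(\chi_{(t,\infty)})=HL$. The extension
$\wt L=\lambda(\chi_{(t,\infty)}\oplus1)$ preserves each $\Pi_n\Gamma_1$ and
is at least $\jed$ there. Hence
$\|K_{mn}(t)\|\leq\|(\wt H\wt L)_{mn}\|=\|(HL)_{mn}\|$. Blocks with $mn=0$
vanish, because $N\geq\jed$ on $\Gamma_1$. For the same reason
$\|K(t)\|\leq\|R\|'_{\Lambda_\mu}$. The last estimate follows from
\eqref{eq:def}, since
$\int\|N^{-1/2}\nabla_t\Psi\|^2dt\leq\|\Psi\|^2$ by \eqref{eq:div}.
\end{proof}

In \cite{Sn} an integral is a limit of the Riemann sums of simple adapted
biprocesses $R_i$. For $S\neq\Lambda_\mu$ one requires $\|R_i-R\|_S\to0$. For
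$S=\Lambda_\mu$ one requires $\|R_i(t)-R(t)\|_{\lambda_\mu}\to0$ almost
everywhere and boundedly. By Propositions~\ref{prop:simple} and
\ref{prop:norms}, with dominated convergence in the gauge case, the matrix
elements of these sums converge to those of \eqref{eq:biint}. Thus
\emph{\eqref{eq:biint} is the integral of \cite{Sn} whenever the latter is
defined}.

\section{Iterated integrals}
\label{sec:iter}
\subsection{The integral as a process}
\begin{lem}\label{lem:process}
Let $K$ be a kernel.
\begin{itemize}
\item[(a)] For $t<\infty$ the matrix $X(t)$ is $t$-adapted. Each block of
$\wt X(t)$ is uniformly bounded and strongly continuous in $t$.
\item[(b)] If the matrices $X(t)$ are banded of a common width, then $K$ is
banded.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $U\in\U_t$. For $\psi\in\Ha$ we have $U\psi=\psi$ on $(0,t)$, so
$D_s\Gamma(U)\Psi=\Gamma(U\oplus1)D_s\Psi$ for almost all $s<t$. By (K1),
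the form \eqref{eq:def} with $I=(0,t)$ is invariant under $\Gamma(U)$. For
the second claim, compute $\wt X(t)$ for all $t\leq b$ with one $V$ which
fixes $\Ha_b$.

(b) Suppose that $X(t)_{mn}=0$ for all $t$. Differentiating \eqref{eq:def},
we get $\langle D_t\Phi,K_{mn}(t)D_t\Psi\rangle=0$ for almost all $t$,
simultaneously for the countably many tensors $\Phi,\Psi$ of the form
$\chi_{J_1}\otimes\dots\otimes\chi_{J_r}$ with bounded rational intervals
$J_k$. For fixed $t$ the vectors $D_t\Psi$ are total in
$\Gamma_0\oplus\Gamma_1$. Indeed, the tensors in which no interval contains
$t$ give $\Gamma_0$, and those in which exactly one does then give
$\Gamma_1$. So $K_{mn}(t)=0$ almost everywhere.
\end{proof}

\subsection{Norms of iterated integrals}
\label{subsec:norms}
This subsection serves only the boundedness assertion in
Theorem~\ref{theo:ito}. Let $\Cj$ be the norm closed span of the normally
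ordered monomials
$$a^*(\phi_1)\cdots a^*(\phi_i)\,\lambda_{\nu_1}(Z_1)\cdots
\lambda_{\nu_l}(Z_l)\,\gamma_\mu\,a(\psi_1)\cdots a(\psi_p)$$
with $i\leq j$, where we allow $\gamma_1=\jed$.

\begin{lem}\label{lem:move}
If $Y\in\Cj\cap\M_t$, then $\wt Y$ moves the mark at most $j$ places to the
right.
\end{lem}
\begin{proof}
Let $\xi(f)$ and $\eta(f)$ be simple tensors with $f$ in places $k$ and
$k'>k+j$ respectively, and with the other factors fixed in $\Ha_b$, $b>t$.
Let $f_r=\chi_{(r,r+1)}$, $r>b$. Choosing $V$ which fixes $\Ha_b$ and sends
$f_r$ to $e$, we get
$$\langle\eta(e),\wt Y\xi(e)\rangle\free=
\langle\eta(f_r),Y\xi(f_r)\rangle\free.$$
A monomial as above maps $\xi(f_r)$ to a finite sum of simple tensors,
bounded in $r$, whose factors in place $k'$ do not depend on $r$. Since
$f_r\to0$ weakly, the right-hand side tends to $0$ for monomials, and hence
for every element of $\Cj$. So the left-hand side is $0$.
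\end{proof}

\begin{prop}\label{prop:iter}
Let $Y(t)$ be the integral process of a bounded kernel, and let $R$ be an
adapted biprocess with $\|R\|_S<\infty$. If $S=A^*$, assume that for some $j$
the operators $Y(t)$ and the left tensor factors of $R(t)$ lie in $\Cj$. If
$S=\Lambda_\mu$, assume that $\|R\|'_{\Lambda_\mu}<\infty$ and that all
$Y(t)$ are banded of width $j$. Then $\|YR\|_S$, or $\|YR\|'_{\Lambda_\mu}$
in the gauge case, is finite. Hence $\int YR\sharp dS$ is bounded.
\end{prop}
\begin{proof}
The case $S=T$ is clear. For $S=A$ use $Q_k[R^*Y^*]=Q_k[R^*]Y^*$.

For $S=A^*$, Lemma~\ref{lem:move} applied twice gives $Q_k[YR]=0$ for $k>2j$.
For the other $k$, \eqref{eq:Q} bounds $\|Q_k[YR]\|$ by the square integrable
function $\|\iota_k^{-1}\|\,\|Y\|\,\|R\sharp\dot A^*\|$.

For $S=\Lambda_\mu$, note that on $\Gamma_1$ the matrix
$N^{1/2}\wt YN^{-1/2}$ has at most $2j+1$ nonzero diagonals, each of norm at
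most $\sqrt{j+1}\,\|Y\|$.
\end{proof}

\section{It\^o's formula}
\label{sec:ito}
\subsection{The product of two integrals}
\begin{theo}\label{theo:main}
Let $K_1,K_2$ be kernels with integrals $X_1,X_2$. Suppose that one of them
is banded or that both are bounded. Then $K_1\wt X_2$, $\wt X_1K_2$ and
$K_1E_1K_2$ are kernels, and
\begin{equation}\label{eq:main}
\Int(K_1)\,\Int(K_2)=\Int(K_1\wt X_2)+\Int(\wt X_1K_2)+\Int(K_1E_1K_2).
\end{equation}
\end{theo}
\begin{proof}
The three products are weakly measurable, since the spaces are separable.
They satisfy (K1) and (K2) by Lemma~\ref{lem:process}(a),
Lemma~\ref{lem:ext}(a),(b) and H\"older's inequality.

Suppose first that $K_1=\Pi_lK_1\Pi_m$ and $K_2=\Pi_mK_2\Pi_n$. Divide a
bounded interval $(0,b)$ into intervals $I_i=(t_i,t_{i+1})$ and put
$\tau(t)=t_i$ on $I_i$. As in every proof of integration by parts,
$$X_1(b)X_2(b)=\sum_iX_1(I_i)X_2(t_i)+\sum_iX_1(t_i)X_2(I_i)
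+\sum_iX_1(I_i)X_2(I_i).$$
We pair this with $\Phi,\Psi$ and let the mesh tend to $0$.

Since $X_2(t_i)$ is $t_i$-adapted, Lemma~\ref{lem:ext}(c) turns the first sum
into
$$\int_0^b\langle D_t\Phi,K_1(t)\wt X_2(\tau(t))D_t\Psi\rangle\,dt.$$
By Lemma~\ref{lem:process}(a) and dominated convergence, $\tau(t)$ is
replaced by $t$ in the limit. The second sum is the adjoint of a sum of the
same kind, so it tends to
$\int_0^b\langle D_t\Phi,\wt X_1(t)K_2(t)D_t\Psi\rangle\,dt$.

In the third sum write, by \eqref{eq:strong},
$$X_1(I)^*\Phi=\int_Iv+\nabla^*(\chi_Iu),\qquad
X_2(I)\Psi=\int_Iv'+\nabla^*(\chi_Iu'),$$
where $u(t)=E_1K_1(t)^*D_t\Phi$ and $u'(t)=E_1K_2(t)D_t\Psi$. We have
$$\sum_i\Bigl\|\int_{I_i}v\Bigr\|^2\leq
\|v\|_{L^1}\max_i\int_{I_i}\|v\|\longrightarrow0,$$
and the same holds for $v'$. By Lemma~\ref{lem:qv}, the sums
$\sum_i\|\nabla^*\chi_{I_i}u\|^2$ and $\sum_i\|\nabla^*\chi_{I_i}u'\|^2$ stay
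bounded. So by the Cauchy--Schwarz inequality the terms containing $v$ or
$v'$ disappear in the limit. By Lemma~\ref{lem:qv} the remaining term tends
to
$$\int_0^b\langle u(t),u'(t)\rangle\,dt=
\int_0^b\langle D_t\Phi,K_1(t)E_1K_2(t)D_t\Psi\rangle\,dt.$$
Letting $b\to\infty$ we obtain \eqref{eq:main} for single blocks.

In general, apply this to $(K_1)_{lm}$ and $(K_2)_{mn}$ and sum over
$m\leq M$. We get the $(l,n)$ block of \eqref{eq:main} with $\Pi_{\leq M}$
inserted in the middle of each of the four products. If one kernel is
banded, the insertion has no effect for large $M$. If both are bounded, let
$M\to\infty$ and use dominated convergence.
\end{proof}

\subsection{It\^o's formula for biprocesses}
For $H\in\M_t$ let $P_0(H)$ be the restriction of $a(e)\wt Ha^*(e)$ to
$\Gamma$. For $R_i=F_i\otimes G_i$ put
$$(\jed\otimes P_0\otimes\jed)(R_1R_2)=F_1P_0(G_1F_2)G_2,$$
and extend this bilinearly.

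\begin{theo}\label{theo:ito}
Let $S_1\in\{T,A^*,A,\Lambda_\mu\}$ and $S_2\in\{T,A^*,A,\Lambda_\nu\}$. Let
$R_1,R_2$ be adapted biprocesses with $\|R_i\|_{S_i}<\infty$, and put
$X_i(t)=\int_0^tR_i\sharp dS_i$. Assume:
\begin{itemize}
\item[(B)] if $S_1=\Lambda_\mu$, the matrices $X_2(t)$ are banded of a common
width; if $S_2=\Lambda_\nu$, the same holds for $X_1(t)$.
\end{itemize}
Then, as forms on finite-particle vectors,
\begin{multline}\label{eq:ito}
\Bigl[\int R_1\sharp dS_1\Bigr]\Bigl[\int R_2\sharp dS_2\Bigr]
=\int R_1(t)X_2(t)\sharp dS_1(t)+\int X_1(t)R_2(t)\sharp dS_2(t)\\
+\int[R_1\sharp dS_1][R_2\sharp dS_2].
\end{multline}
The last term is zero except in the following four cases:
\begin{align}
\int[R_1\sharp dA][R_2\sharp dA^*]
 &=\int(\jed\otimes P_0\otimes\jed)(R_1R_2)\,dt,\label{eq:t1}\\
\int[R_1\sharp d\Lambda_\mu][R_2\sharp dA^*]
 &=\int\bigl[(R_1\sharp\gamma_\mu)R_2\bigr]\sharp dA^*,\label{eq:t2}\\
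\int[R_1\sharp dA][R_2\sharp d\Lambda_\nu]
 &=\int\bigl[R_1(R_2\sharp\gamma_\nu)\bigr]\sharp dA,\label{eq:t3}\\
\int[R_1\sharp d\Lambda_\mu][R_2\sharp d\Lambda_\nu]
 &=\int\bigl[(R_1\sharp\gamma_\mu)R_2\bigr]\sharp d\Lambda_\nu.\label{eq:t4}
\end{align}
All four terms of \eqref{eq:ito} are bounded operators if, in addition,
$\|R_i\|'_{S_i}<\infty$ whenever $S_i$ is a gauge process, and:
\begin{itemize}
\item[(C)] if $S_2=A^*$, the operators $X_1(t)$ and the left tensor factors
of $R_2(t)$ lie in one space $\Cj$; if $S_1=A$, the same holds for
$X_2(t)^*$ and $R_1(t)^*$.
\end{itemize}
\end{theo}

The hypotheses of \cite[Theorem 5.1]{Sn} are the assumptions 2--7 of
\cite[Theorem 4.4]{Sn}. Assumptions 2 and 3 are those of our first two
sentences, 4 and 6 imply (B), and 5 and 7 imply (C). If a gauge integral
$X_i(t)$ is unbounded, the iterated integral which contains it means the
integral of the kernel $\wt X_1(R_2\sharp\dot S_2)$ or
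$(R_1\sharp\dot S_1)\wt X_2$.

\begin{proof}
By Proposition~\ref{prop:norms}, $K_i=R_i\sharp\dot S_i$ are kernels, and both
are bounded if no gauge process occurs. Otherwise one of them is banded, by
(B) and Lemma~\ref{lem:process}(b). So Theorem~\ref{theo:main} applies. Its
first two kernels are $R_1X_2\sharp\dot S_1$ and $X_1R_2\sharp\dot S_2$, and
it remains to identify $K_1E_1K_2$.

We have $K_1E_1=0$ for $S_1\in\{T,A^*\}$ and $E_1K_2=0$ for
$S_2\in\{T,A\}$. In the other four cases $K_1E_1K_2=K_1K_2$. For
$(S_1,S_2)=(A,A^*)$ the definition of $P_0$ gives \eqref{eq:t1}. The kernel
of a gauge integral is $R\sharp\dot\Lambda_\mu=\wt HE_1$ with
$H=R\sharp\gamma_\mu$, which gives \eqref{eq:t2}--\eqref{eq:t4}.

Under the additional assumptions both kernels are bounded, so the left-hand
side of \eqref{eq:ito} is bounded. The two iterated integrals are bounded by
Proposition~\ref{prop:iter}, applied to the pairs $(X_1,R_2)$ and
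$(X_2^*,R_1^*)$. The last term is then a difference of bounded operators.
\end{proof}

\section{Final remarks}
\label{sec:final}
\subsection{The gauge--gauge term}
In \cite{Sn} the right-hand side of \eqref{eq:t4} is stated as
$\int[(R_1\sharp\jed)R_2]\sharp d\Lambda_{\mu\nu}$, although the proof given
there arrives at $R_1\sharp\gamma_\mu$. For $R_i=F_i\otimes G_i$ the two
expressions agree if $G_1F_2$ commutes with $\gamma_\mu$. In particular, the
entry $d\Lambda_\mu\,d\Lambda_\nu=d\Lambda_{\mu\nu}$ of the It\^o table is
correct.

In general they differ. Let $\mu\nu\neq0$, $\phi=\chi_{(0,1)}$ and
$\psi=\chi_{(1,2)}$. Let $R_1=\jed\otimes\jed$ and
$R_2=a^*(\phi)\otimes\jed$ on $(1,2)$, and let both vanish elsewhere. The two
iterated integrals annihilate $\psi$, and the product of the integrals maps
it to $\mu^2\nu\,\phi\otimes\psi$. This agrees with \eqref{eq:t4}, whereas
the other expression gives $\mu\nu\,\phi\otimes\psi$.

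\subsection{The gauge seminorm}
The proof of \cite[Theorem 3.6]{Sn} estimates the norm of a matrix by the
supremum of the norms of its blocks, and the resulting inequality fails. Let
$\mu\neq0$, $\phi=\chi_{(0,1)}$ and
$W_r=a^*(\phi)^r\Pi_1/\|\phi^{\otimes r}\|$. This operator lies in $\A_1$,
because $\Pi_1$ is the derivative of $\gamma_\mu$ at $\mu=0$. It maps
$L^2(1,\infty)$ isometrically into degree $r+1$. Hence
$$R(t)=\mu^{-1}\sum_{1\leq r\leq t}(r+1)^{-1/2}\,W_r\otimes\jed$$
satisfies $\|R\|_{\Lambda_\mu}=1$. For an integer $J\geq1$, however,
$\int R\sharp d\Lambda_\mu$ maps the unit vector $\chi_{(J,J+1)}$ to a vector
of squared norm $\sum_{r=1}^J(r+1)^{-1}$. So this integral is unbounded.

Take $R_1=R$, $S_2=T$ and $R_2=\chi_{(0,1)}\,\jed\otimes\jed$. Then the
hypotheses of \cite[Theorem 5.1]{Sn} hold and the left-hand side of
\eqref{eq:ito} is unbounded. Under those hypotheses alone the formula
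therefore cannot be an identity of bounded operators.

The difficulty arises only for gauge integrands which are not banded. For a
kernel of width $j$, Proposition~\ref{prop:norms}(b) gives
$\|R\|'_{\Lambda_\mu}\leq(2j+1)\|R\|_{\Lambda_\mu}$. Finally, if the repaired
seminorms are finite, then both kernels are bounded, and
Theorem~\ref{theo:main} yields \eqref{eq:ito} without (B) or (C).

\end{document}
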